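\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Obi}{\Om_{\mathrm{bi}}}
\newcommand{\Obp}{\Om_{\mathrm{bp}}}
\newcommand{\hL}{\widehat L}

\begin{document}

\begin{center}
{\Large\bfseries On the relative Ruelle--Perron--Frobenius theorem\\[3pt]
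under big images and preimages: a short proof}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textit{Abstract.} We give a short, self-contained proof of Stadlbauer's Ruelle--Perron--Frobenius theorem for random topological Markov chains with big images and preimages, under the original hypotheses. A Harnack inequality for the functions $L^n1$ forces the quotients $L^nf/L^n1$ to converge uniformly. The conformal measure, the pressure, the eigenfunction and relative exactness follow from these two facts, without any compactness or contraction theorem.

\textit{Keywords:} Random countable Markov shift; Ruelle operator; conformal measure; Harnack inequality; big images and preimages.

AMS Subject Classification: 37D35, 37H99
\end{quote}

\section{Introduction}

The purpose of this note is to prove, by elementary means, the main theorem of Stadlbauer's article \cite{S10}. That theorem provides a random eigenvalue, a conformal measure and an eigenfunction for the Ruelle operator of a random topological Markov chain with countably many states, and shows that the chain is relatively exact. It is Theorem 4.8 in the corrected version of \cite{S10}, whose numbering we follow, and Theorem \ref{theo:rpf} below.

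For a deterministic countable Markov shift, the validity of the Ruelle--Perron--Frobenius theorem is governed by Sarig's notion of positive recurrence (\cite{Sa99}). For summable potentials it can be deduced from a condition on the transition matrix alone, called finite primitivity in \cite{MU01} and big images and preimages (b.i.p.) in \cite{Sa03}. In the random theory, a single shift is replaced by a chain of shift maps
\[ \cdots \longrightarrow X_{\te^{-1}\om} \longrightarrow X_\om \longrightarrow X_{\te\om} \longrightarrow \cdots \]
along the orbits of an ergodic automorphism $\te$. Finite alphabets were treated by Bogensch\"utz and Gundlach (\cite{BG}) and Kifer (\cite{Ki}), and countable alphabets, under a relative form of positive recurrence, by Denker, Kifer and Stadlbauer (\cite{DKS}).

Stadlbauer showed that it suffices to have big images and big preimages with positive probability. His proof obtains the pressure from an almost subadditive ergodic theorem and shows that a random power series diverges at its radius of convergence. The eigenvalue is then found by weak compactness in $L^1$, and the conformal measure by a tightness estimate and Crauel's random Prohorov theorem. This leads to positive recurrence, after which the eigenfunction, the convergence and the exactness are taken from three results of \cite{DKS}. We know of no other complete proof in this generality. The coupling argument in \cite{S13} adds an exponential rate, but takes the eigenvalue and the conformal measure from \cite{S10}. In neighbouring settings, the theorem has been obtained from a contraction on cones of functions (\cite{AFGV,CH,MaU}) or in a Wasserstein distance (\cite{BS,CSS,SVZ}).

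The proof given here has two steps. We first show that $\sup L^n1/\inf L^n1$ is bounded by a finite constant which depends only on the target fibre (Proposition \ref{prop:harnack}). Then we observe that $\inf L^nf/L^n1$ increases and $\sup L^nf/L^n1$ decreases in $n$. One inequality, combined with Poincar\'e recurrence, shows that the two limits agree (Proposition \ref{prop:ratio}). Their common value is the integral of $f$ against the conformal measure (Theorem \ref{theo:conformal}), and the eigenfunction is a pointwise lower limit of normalised iterates of $1$. No subsequence is ever selected, so measurability in $\om$ is automatic. Beyond basic measure theory, we use only Poincar\'e recurrence, Birkhoff's ergodic theorem and Kolmogorov's extension theorem. The argument also shows that the conformal measure is unique and that the eigenfunction is bounded away from $0$ and $\infty$ on whole fibres. Like \cite{S10}, it gives no rate of convergence.

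Several ingredients have a history. Lemmas \ref{lem:bp} and \ref{lem:bi} are variants of the estimates in \cite[Lemmas 3.2 and 3.3]{S10}. For compact fibres, bounds on $\sup L^n1/\inf L^n1$ are classical (see e.g.\ \cite{CH}). The functional $\lim_n\inf L^nf/L^n1$ goes back to Liverani, Saussol and Vaienti (\cite{LSV}), whose approach was randomised in \cite{AFGV}. Quotients of iterates are treated as averaging operators in \cite{BS,CSS,SVZ} and, under a Doeblin condition, in \cite{BCG}. The combination of monotone extrema with equicontinuity is the method of Keane and Walters for $g$-measures on compact shifts (\cite{Ke,Wa}). Taking a lower limit to obtain a subinvariant function is a standard device (for a recent instance, see \cite{CE}), and exactness follows from the easy half of Lin's criterion (\cite{Li}). Our contribution is the observation that the b.i.p.-property gives the Harnack bound before any eigenvalue or measure is known, and that this bound and recurrence in the base can replace both compactness and contraction.

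\section{Preliminaries}

Let $\te$ be an ergodic automorphism of a probability space $(\Om,\mathcal F,P)$. We are given a random variable $\ell_\om>1$ with values in $\bbN\cup\{\infty\}$, the alphabets $\cW^1_\om:=\{a\in\bbN: a<\ell_\om\}$, and a measurable family of $0$--$1$ matrices $(t_{ij}(\om): i\in\cW^1_\om,\ j\in\cW^1_{\te\om})$ without zero rows. Put
\[ X_\om:=\{(x_0,x_1,\ldots):\ x_i\in\cW^1_{\te^i\om}\text{ and } t_{x_ix_{i+1}}(\te^i\om)=1\text{ for all }i\ge0\}. \]
The left shift is denoted by $T_\om:X_\om\to X_{\te\om}$ and its iterates by $T^n_\om:X_\om\to X_{\te^n\om}$. The \emph{random topological Markov chain} $(X,T)$ is the map $T(\om,x):=(\te\om,T_\om x)$ on $X:=\{(\om,x):x\in X_\om\}$.

Let $\cW^n_\om$ be the set of words of length $n$ with which some point of $X_\om$ begins. For $w\in\cW^n_\om$, these points form the \emph{cylinder} $[w]=[w]_\om$ of length $n$. Set $\Om_a:=\{\om: a\in\cW^1_\om\}$ and $\cW^1:=\{a:P(\Om_a)>0\}$. The chain is \emph{topologically mixing} if for all $a,b\in\cW^1$ there is a random integer $N_{ab}$ such that $T^n_\om([a]_\om)$ meets $[b]_{\te^n\om}$ whenever $\om\in\Om_a$, $\te^n\om\in\Om_b$ and $n\ge N_{ab}(\om)$.

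For a function $f$ on a fibre, $\sup f$ and $\inf f$ are taken over that fibre, and $V_k(f)$ is the supremum of $|f(x)-f(y)|$ over all $x,y$ in a common cylinder of length $k$. Fix a measurable potential $\phi:X\to\bbR$, $(\om,x)\mapsto\phi^\om(x)$. With $\phi^\om_n:=\sum_{j<n}\phi^{\te^j\om}\circ T^j_\om$, the iterates of the \emph{Ruelle operator} $L_\om=L^1_\om$ are
\[ L^n_\om f(x):=\sum_{y\in X_\om,\ T^n_\om y=x}e^{\phi^\om_n(y)}f(y),\qquad x\in X_{\te^n\om}. \]
The following conditions are those of \cite{S10}.
\begin{description}
\item[(H2)] There are $r\in(0,1)$ and a random variable $\kappa\ge1$ with $V_k(\phi^\om)\le\kappa(\om)r^k$ for all $k\ge2$. Both $\log\kappa$ and $\log B$ are integrable, where $B_\om:=\exp\sum_{j\ge1}\kappa(\te^{-j}\om)r^j$.
\item[(S1-2)] The logarithms of $m_\om:=\inf L_\om1$ and $M_\om:=\sup L_\om1$ are integrable.
\end{description}
Summing the bound in (H2) along an orbit gives
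\begin{equation}\label{eq:var}
V_{n+k}(\phi^\om_n)\le\sum_{j<n}\kappa(\te^j\om)r^{n+k-j}\le r^k\log B_{\te^n\om}\qquad(n\ge0,\ k\ge1).
\end{equation}
Two points $x,y\in X_{\te^n\om}$ in a common cylinder of length $k\ge1$ can be preceded by the same words. Hence, if $f\ge0$ depends only on the first $n+k$ coordinates,
\begin{equation}\label{eq:dist}
L^n_\om f(x)\le (B_{\te^n\om})^{r^k}\,L^n_\om f(y).
\end{equation}
Let $\cU_\om$ be the space of bounded $f:X_\om\to\bbR$ with $V_k(f)\to0$. It is the uniform closure of the bounded functions depending on finitely many coordinates. By (\ref{eq:dist}) and $M_\om<\infty$, the operator $L_\om$ maps $\cU_\om$ into $\cU_{\te\om}$.

We discard $\te$-invariant null sets without further mention, so that almost sure statements hold along entire orbits. Note also that the lexicographically least points of the cylinders are dense in $X_\om$ and depend measurably on $\om$. Fibrewise suprema and infima of measurable, fibrewise continuous functions are therefore measurable.

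\section{Big images and preimages and a Harnack inequality}

A topologically mixing chain has the \emph{b.i.p.-property} if there are sets $\Obi,\Obp\subset\Om$ of positive measure and a finite set $\cI\subset\cW^1$ as follows.
\begin{description}
\item[(bi)] If $\te\om\in\Obi$ and $a\in\cW^1_\om$, then $ab\in\cW^2_\om$ for some $b\in\cI$.
\item[(bp)] If $\te\om\in\Obp$ and $a\in\cW^1_{\te\om}$, then $ba\in\cW^2_\om$ for some $b\in\cI$.
\end{description}
In \cite{S10} the finite set may depend on $\om$. As noted there, this case reduces to the present one by shrinking $\Obi$ and $\Obp$, since $\bbN$ has only countably many finite subsets. We write $\cI_\om:=\cI\cap\cW^1_\om$. The last hypothesis is the following.
\begin{description}
\item[(H$^\ast$)] Condition (H2) holds, and $V_1(\phi^\om)<\infty$ whenever $\te\om\in\Obi\cup\Obp$.
\end{description}
\emph{From now on, we assume the b.i.p.-property, (H$^\ast$) and (S1-2).} By ergodicity, we may suppose that every orbit visits both $\Obi$ and $\Obp$ at arbitrarily large times. The random variable $D_\om:=B_{\te^{-1}\om}\exp V_1(\phi^{\te^{-1}\om})$ is finite on $\Obi\cup\Obp$. Applying (\ref{eq:var}) to the first $n-1$ summands of $\phi^\om_n$, we get
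\begin{equation}\label{eq:D}
V_n(\phi^\om_n)\le\log D_{\te^n\om}\qquad(n\ge1).
\end{equation}
Big preimages now give a lower bound for the iterates, and big images an upper bound.

\begin{lemma}\label{lem:bp}
For every cylinder $C\subset X_\om$, we have $\inf L^n_\om1_C>0$ for all large $n$.
\end{lemma}

\begin{proof}
Let $C=[w_0\ldots w_j]_\om$. Choose $n$ with $\te^n\om\in\Obp$ and $n-1-j\ge N_{w_jb}(\te^j\om)$ for all $b\in\cI$. By mixing, for each $b\in\cI_{\te^{n-1}\om}$ the word $w_0\ldots w_j$ extends to a word $v_b\in\cW^n_\om$ ending in $b$. By (bp), every point of $X_{\te^n\om}$ has a preimage in one of the finitely many cylinders $[v_b]\subset C$, and $\phi^\om_n$ is bounded on these by (\ref{eq:D}). So $\inf L^n_\om1_C>0$. This persists for all larger $n$ because $m>0$.
\end{proof}

\begin{lemma}\label{lem:bi}
If $n\ge1$ and $\te^n\om\in\Obi$, then
\[ \sup L^n_\om1\ \le\sum_{w\in\cW^n_\om}\sup_{[w]}e^{\phi^\om_n}\ \le\ D_{\te^n\om}\sum_{b\in\cI_{\te^n\om}}\inf_{[b]}L^n_\om1\ <\ \infty. \]
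\end{lemma}

\begin{proof}
Only the middle inequality needs an argument. By (\ref{eq:D}), for each $x\in[b]_{\te^n\om}$, the words $w$ with $wb\in\cW^{n+1}_\om$ contribute at most $D_{\te^n\om}L^n_\om1(x)$ to the first sum. By (bi), every $w$ is of this kind for some $b\in\cI_{\te^n\om}$.
\end{proof}

Together, the lemmas control the functions $g^\om_n:=L^n_{\te^{-n}\om}1$ on $X_\om$ uniformly in $n$.

\begin{proposition}[Harnack inequality]\label{prop:harnack}
For a.e.\ $\om$,
\[ K(\om):=\sup_{n\ge0}\frac{\sup g^\om_n}{\inf g^\om_n}<\infty\qquad\text{and}\qquad K(\te\om)\le\frac{M_\om}{m_\om}K(\om). \]
\end{proposition}

\begin{proof}
The function $g^{\te\om}_{n+1}=L_\om g^\om_n$ lies between $m_\om\inf g^\om_n$ and $M_\om\sup g^\om_n$. So each single quotient is finite and the second inequality holds. In particular, $\{K<\infty\}$ is forward invariant, and by ergodicity it suffices to show that it has positive measure.

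Let $\om\in\Obi$ and $\delta:=(D_\om\,\#\cI)^{-1}$. By Lemma \ref{lem:bi}, for each $n\ge1$ there is $b\in\cI_\om$ with
\[ \delta\,1_{[b]}\le g^\om_n/\sup g^\om_n\le1. \]
By Lemma \ref{lem:bp}, there are $k\ge1$ and $\eta>0$ such that $L^k_\om1_{[b]}\ge\eta$ for all $b$ in the finite set $\cI_\om$. Applying $L^k_\om$ gives
\[ \delta\eta\le g^{\te^k\om}_{n+k}/\sup g^\om_n\le\sup L^k_\om1\qquad\text{for all }n\ge1. \]
These bounds do not depend on $n$, so $K(\te^k\om)<\infty$. Thus $\Obi\subset\bigcup_k\te^{-k}\{K<\infty\}$, and $\{K<\infty\}$ is not a null set.
\end{proof}

\section{Random conformal measures and eigenfunctions}

For $f\in\cU_\om$, consider the function $Q^\om_nf:=L^n_\om f/L^n_\om1$ on $X_{\te^n\om}$. The next statement is the core of the proof.

\begin{proposition}\label{prop:ratio}
For a.e.\ $\om$ and every $f\in\cU_\om$, there is a number $\mu_\om(f)$ such that
\[ \inf Q^\om_nf\nearrow\mu_\om(f)\qquad\text{and}\qquad\sup Q^\om_nf\searrow\mu_\om(f)\qquad\text{as }n\to\infty. \]
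\end{proposition}

\begin{proof}
With $g:=L^n_\om1=g^{\te^n\om}_n$, we have
\begin{equation}\label{eq:average}
Q^\om_{n+j}f=\frac{L^j_{\te^n\om}(g\cdot Q^\om_nf)}{L^j_{\te^n\om}g},
\end{equation}
so the values of $Q^\om_{n+j}f$ are averages of values of $Q^\om_nf$. Hence $\alpha_n:=\inf Q^\om_nf$ increases to a limit $\alpha$, and $\beta_n:=\sup Q^\om_nf$ decreases to a limit $\beta\ge\alpha$. We have to show that $\alpha=\beta$. The maps $Q^\om_n$ are linear, fix constants and do not increase the supremum norm. So we may assume that $0\le f\le1$ and that $f$ depends on finitely many coordinates.

Fix a rational $\eps>0$. Let $k(\om)$ be the least $k\ge1$ with $(B_\om)^{2r^k}\le1+\eps$, and let $C_\om\subset X_\om$ be the lexicographically first cylinder of length $k(\om)$. The random variable
\[ c(\om):=K(\om)^{-1}\sup_{j\ge0}\,\inf Q^\om_j1_{C_\om} \]
is positive by Lemma \ref{lem:bp} and Proposition \ref{prop:harnack}. By Poincar\'e recurrence, $\limsup_nc(\te^n\om)>0$ outside a null set, which does not depend on $f$.

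Let $n$ be so large that $f$ depends only on the first $n$ coordinates. Denote by $s$ and $t$ the infimum and the supremum of $Q^\om_nf$ on $C:=C_{\te^n\om}$. Applying (\ref{eq:dist}) to numerator and denominator, we get $t\le(1+\eps)s\le s+\eps$. Moreover,
\[ \alpha_n+(s-\alpha_n)1_C\ \le\ Q^\om_nf\ \le\ \beta_n-(\beta_n-t)1_C, \]
and, by the Harnack inequality,
\[ \frac{L^j_{\te^n\om}(g1_C)}{L^j_{\te^n\om}g}\ \ge\ K(\te^n\om)^{-1}\,Q^{\te^n\om}_j1_C. \]
Inserting these bounds into (\ref{eq:average}) and letting $j\to\infty$, we obtain
\[ \alpha-\alpha_n\ge c(\te^n\om)(s-\alpha_n)\qquad\text{and}\qquad\beta_n-\beta\ge c(\te^n\om)(\beta_n-t). \]
Adding the two inequalities gives
\[ (\alpha-\alpha_n)+(\beta_n-\beta)\ \ge\ c(\te^n\om)\,(\beta-\alpha-\eps). \]
The left side tends to $0$ and $c(\te^n\om)$ does not. Hence $\beta-\alpha\le\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{theorem}\label{theo:conformal}
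For a.e.\ $\om$, the functional $\mu_\om$ is given by a Borel probability measure on $X_\om$. This measure is positive on cylinders and depends measurably on $\om$. With $\rho(\om):=\mu_{\te\om}(L_\om1)\in[m_\om,M_\om]$, we have
\begin{equation}\label{eq:conformal}
\int L_\om f\,d\mu_{\te\om}=\rho(\om)\int f\,d\mu_\om\qquad\text{for all Borel functions }f\ge0.
\end{equation}
Up to null sets, $(\mu,\rho)$ is the only pair of a family of probability measures and a positive function which satisfies (\ref{eq:conformal}).
\end{theorem}

\begin{proof}
By Proposition \ref{prop:ratio}, $\mu_\om$ is linear and positive on $\cU_\om$, and $\mu_\om(1)=1$. Take $n\ge1$ with $\te^n\om\in\Obi$. For a finite set $F\subset\cW^n_\om$, let $E_F$ be the union of the cylinders $[w]$ with $w\in\cW^n_\om\setminus F$. Then
\[ \mu_\om(1_{E_F})\le\sup Q^\om_n1_{E_F}\le\frac1{\inf L^n_\om1}\sum_{w\in\cW^n_\om\setminus F}\sup_{[w]}e^{\phi^\om_n}, \]
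which tends to $0$ as $F\nearrow\cW^n_\om$, by Lemma \ref{lem:bi}. On bounded functions of the first $n$ coordinates, $\mu_\om$ is therefore given by a probability vector on $\cW^n_\om$. There are arbitrarily large such $n$, and the vectors are consistent because they come from one functional. By Kolmogorov's extension theorem, they are the marginals of a Borel probability measure on $\bbN^\bbN$. This measure is carried by $X_\om$, and it represents $\mu_\om$ on $\cU_\om$ by uniform approximation. The formula $\mu_\om([w])=\sup_n\inf Q^\om_n1_{[w]}$ shows measurability and, by Lemma \ref{lem:bp}, positivity on cylinders.

For $f\in\cU_\om$, equation (\ref{eq:conformal}) follows by letting $n\to\infty$ in the identity
\[ Q^{\te\om}_n(L_\om f)=Q^{\te\om}_n(L_\om1)\cdot Q^\om_{n+1}f. \]
It extends to all Borel $f\ge0$, since its two sides define finite measures which agree on cylinders.

Finally, if $(\mu',\rho')$ also satisfies (\ref{eq:conformal}) and $f\in\cU_\om$, then
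\[ \int f\,d\mu'_\om=\frac{\int L^n_\om f\,d\mu'_{\te^n\om}}{\int L^n_\om1\,d\mu'_{\te^n\om}}\in[\inf Q^\om_nf,\ \sup Q^\om_nf] \]
for all $n$. So $\mu'=\mu$, and then $\rho'=\rho$.
\end{proof}

Put $\rho_n(\om):=\prod_{j<n}\rho(\te^j\om)$ and $\hL^n_\om:=L^n_\om/\rho_n(\om)$. By (\ref{eq:conformal}), the operator $\hL^n_\om:L^1(\mu_\om)\to L^1(\mu_{\te^n\om})$ preserves integrals and has norm $1$. In particular, $h^\om_n:=\hL^n_{\te^{-n}\om}1$ is a multiple of $g^\om_n$ with $\mu_\om$-integral $1$, so that
\begin{equation}\label{eq:hn}
K(\om)^{-1}\le h^\om_n\le K(\om)\qquad(n\ge0).
\end{equation}

We next relate $\rho$ to the pressure. For $a\in\cW^1$ and $\om,\te^n\om\in\Om_a$, let $Z^\om_n(a):=\sum_w\sup_{[wa]}e^{\phi^\om_n}$, where the sum is over the words $w$ beginning with $a$ such that $wa\in\cW^{n+1}_\om$. The \emph{relative Gurevi\v c pressure} $P_G(\phi)$ is defined in \cite{S10} as the limit of $\frac1n\log Z^\om_n(a)$ along the visits to a certain subset of $\Om_a$ of positive measure. The existence of this limit is part of the next statement.

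\begin{proposition}\label{prop:pressure}
For $a\in\cW^1$ and a.e.\ $\om\in\Om_a$, we have $\frac1n\log Z^\om_n(a)\to\int\log\rho\,dP$ along the $n$ with $\te^n\om\in\Om_a$. Hence $P_G(\phi)=\int\log\rho\,dP$, which is finite.
\end{proposition}

\begin{proof}
Let $x\in[a]_{\te^n\om}$. By (\ref{eq:var}), $Z^\om_n(a)$ agrees, up to a factor between $1$ and $B_{\te^n\om}$, with
\[ L^n_\om1_{[a]}(x)=Q^\om_n1_{[a]}(x)\cdot h^{\te^n\om}_n(x)\cdot\rho_n(\om). \]
The first factor tends to $\mu_\om([a])>0$. As $\log\rho$ and $\log B$ are integrable, Birkhoff's theorem gives $\frac1n\log\rho_n(\om)\to\int\log\rho\,dP$ and $\log B_{\te^n\om}=o(n)$. By (\ref{eq:hn}), it remains to show that $\log K(\te^n\om)=o(n)$. Choose $K_0$ with $P(K\le K_0)>0$, and let $n'\le n$ be maximal with $K(\te^{n'}\om)\le K_0$. Then $n'/n\to1$ by Birkhoff's theorem. The same theorem and Proposition \ref{prop:harnack} now give
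\[ 0\le\log K(\te^n\om)\le\log K_0+\sum_{n'\le j<n}\log\frac{M_{\te^j\om}}{m_{\te^j\om}}=o(n).\qedhere \]
\end{proof}

Set $\la:=\rho\,e^{-P_G(\phi)}$ and $\Lambda_n(\om):=\prod_{j<n}\la(\te^j\om)$, so that $\int\log\la\,dP=0$. Applying (\ref{eq:conformal}) to $f=1_Ee^{-\phi^\om}$, for Borel subsets $E$ of a cylinder, gives
\[ \frac{d\mu_{\te\om}\circ T_\om}{d\mu_\om}=\la(\om)\,e^{P_G(\phi)-\phi^\om}. \]
By uniqueness, $\mu$ and $\la$ are the conformal measure and the random eigenvalue of \cite{S10}, normalised as in Remark 4.5 of that article. We can now prove its main theorem.

\begin{theorem}[{Stadlbauer \cite[Theorem 4.8]{S10}}]\label{theo:rpf}
Let $(X,T)$ have the b.i.p.-property and let $\phi$ satisfy (H$^\ast$) and (S1-2). With $\mu$ and $\la$ as above, there is a measurable function $h=(h^\om)$ on $X$ with the following properties.
\begin{enumerate}
\item[(i)] For a.e.\ $\om$, the function $h^\om$ is bounded away from $0$ and $\infty$ on $X_\om$, and $V_k(\log h^\om)\le r^k\log B_\om$ for all $k\ge1$. In particular, $h^\om$ is $1$-H\"older continuous, that is, $\sup_{k\ge1}r^{-k}V_k(h^\om)<\infty$.
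\item[(ii)] For a.e.\ $\om$, $L_\om h^\om=\la(\om)e^{P_G(\phi)}h^{\te\om}$ and $\int h^\om d\mu_\om=1$.
\item[(iii)] For a.e.\ $\om$ and all $f\in L^1(\mu_\om)$,
\[ \lim_{n\to\infty}\left\|\frac{L^n_\om f}{\Lambda_n(\om)e^{nP_G(\phi)}}-h^{\te^n\om}\int f\,d\mu_\om\right\|_{L^1(\mu_{\te^n\om})}=0. \]
The chain is relatively exact: with $\cB_\om$ denoting the Borel sets of $X_\om$, the $\sigma$-algebra $\bigcap_n(T^n_\om)^{-1}\cB_{\te^n\om}$ is $\mu_\om$-trivial for a.e.\ $\om$. Hence every tail set of $T$ is a union of fibres modulo $d\mu_\om\,dP$.
\item[(iv)] The probability measure $h^\om d\mu_\om\,dP$ is invariant and ergodic under $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u^\om:=\liminf_nh^\om_n$, pointwise. This is measurable on $X$, and it has the properties in (i) by (\ref{eq:hn}) and (\ref{eq:dist}). Since $\hL_\om h^\om_n=h^{\te\om}_{n+1}$, Fatou's lemma gives
\[ \hL_\om u^\om\le u^{\te\om}\qquad\text{and}\qquad0<\gamma(\om):=\int u^\om d\mu_\om\le1. \]
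Integrating the first inequality, we get $\gamma\le\gamma\circ\te$. As $\te$ preserves $P$, equality holds a.s., and $\gamma$ is constant by ergodicity. So the continuous function $u^{\te\om}-\hL_\om u^\om\ge0$ has integral $0$. It vanishes everywhere because $\mu_{\te\om}$ is positive on cylinders. Thus $h:=u/\gamma$ satisfies (i) and (ii).

For $f\in L^1(\mu_\om)$, put $R_nf:=\hL^n_\om f-\mu_\om(f)\hL^n_\om1$. If $f\in\cU_\om$, then $R_nf=(Q^\om_nf-\mu_\om(f))\,\hL^n_\om1$, and Proposition \ref{prop:ratio} gives
\[ \|R_nf\|_{L^1(\mu_{\te^n\om})}\le\sup|Q^\om_nf-\mu_\om(f)|\longrightarrow0. \]
The operators $R_n$ have norm at most $2$ and $\cU_\om$ is dense in $L^1(\mu_\om)$. So the left side tends to $0$ for every $f\in L^1(\mu_\om)$. The limit in (iii) follows, since by (ii)
\[ \hL^n_\om f-\mu_\om(f)h^{\te^n\om}=R_n\bigl(f-\mu_\om(f)h^\om\bigr). \]
Now suppose that $E=(T^n_\om)^{-1}E_n$ with $E_n\in\cB_{\te^n\om}$ for every $n$. The function $f:=1_E-\mu_\om(E)$ has integral $0$, so
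\[ \mu_\om(E)\bigl(1-\mu_\om(E)\bigr)=\int_Ef\,d\mu_\om=\int_{E_n}\hL^n_\om f\,d\mu_{\te^n\om}\longrightarrow0. \]
Hence $\mu_\om(E)\in\{0,1\}$. This applies in particular to the sections of a tail set of $T$, and (iii) is proved.

Put $d\nu_\om:=h^\om d\mu_\om$. For $E\in\cB_{\te\om}$, we have $\nu_\om(T_\om^{-1}E)=\int_E\hL_\om h^\om d\mu_{\te\om}=\nu_{\te\om}(E)$, which is the invariance in (iv). If a measurable set $G\subset X$ satisfies $T^{-1}G=G$, then its sections satisfy $G_\om=(T^n_\om)^{-1}G_{\te^n\om}$ for all $n$. So $\om\mapsto\nu_\om(G_\om)$ is $\te$-invariant and, by (iii), takes only the values $0$ and $1$. It is a.s.\ constant because $\te$ is ergodic.
\end{proof}

We close with three remarks, none of which is needed above.

\begin{remark}
Big preimages follow from the other hypotheses. Indeed, Lemma \ref{lem:bi} does not use (bp). For $\te\om\in\Obi$, it provides a finite set $F\subset\cW^1_\om$ with $\sum_{a\notin F}\sup_{[a]}e^{\phi^\om}<m_\om$. Every point of $X_{\te\om}$ must then have a preimage whose first symbol is in $F$. After enlarging $\cI$, condition (bp) therefore holds on a subset of $\Obi$ of positive measure.
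\end{remark}

\begin{remark}
As in \cite{S10}, the H\"older continuity of $h^\om$ is asserted fibre by fibre. The H\"older constant of $\log h^\om$ is integrable, but that of $h^\om$ need not be log-integrable. To see this, take two symbols and let $e^{\phi^\om(x)}$ be the $(x_0,x_1)$-entry of a random matrix, with zero entries marking forbidden transitions. Let the matrices form a stationary concatenation of independent blocks. Each block consists of the all-ones matrix, $N$ copies of $\operatorname{diag}(2,1)$ and $N$ copies of $\operatorname{diag}(1,2)$, where $N$ has finite mean and infinite variance. After $j\le N$ copies of $\operatorname{diag}(2,1)$, the values of $h$ and $\mu$ on the two symbols are proportional to $(2^j,1)$ and $(1,2^j)$. So $\sup h^\om=(1+2^j)/2$, and $\int\log\sup h^\om\,dP=\infty$. Now take the product with the full $2$-shift and the potential $y\mapsto y_1-y_2$, whose eigenfunction is $e^{-y_1}$. For the product, $V_1(h^\om)$ is a fixed positive multiple of $\sup h^\om$.
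\end{remark}

\begin{remark}
Suppose that $\phi^\om(x)=\log p^\om_{x_0x_1}$ for a random nonnegative matrix $p^\om$. Then every $h^\om_n$ depends on $x_0$ only, and hence so does $h^\om$. The row vector of values of $h^\om$ and the column vector $\mu^\om:=(\mu_\om([a]))_a$ satisfy $h^\om p^\om=\rho(\om)h^{\te\om}$ and $p^\om\mu^{\te\om}=\rho(\om)\mu^\om$. Together with Theorem \ref{theo:rpf} (iii) for $f=1_{[a]}$, this is the Perron--Frobenius theorem for countable random matrices in \cite[Corollary 4.10]{S10}.
\end{remark}

\end{document}
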